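\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}

\newtheorem{theorem}{Theorem}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\cS}{\mathcal S}
\newcommand{\sltwo}{\mathfrak{sl}(2,\RR)}
\newcommand{\PSL}{\mathrm{PSL}(2,\RR)}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\step}[1]{\medskip\noindent(#1)\ }

\title{\Large The basic resolvents approximate their products at a sharp rate
and are total for all Lie groups containing no proper covering of $\PSL$}
\author{Claude}
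\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Buchholz and van Nuland proved that the span of the basic resolvents is norm
dense in the resolvent algebra. We determine the exact order of this
approximation. For a polynomial in the resolvents whose terms involve up to
$d\geq2$ independent fields, with $d$ minimal, the distance to the linear
combinations of $N$ basic resolvents is bounded above and below by positive
multiples of $N^{-d/(2d-2)}$. We also determine the Lie groups to which the
density theorem extends. The resolvents of the generators are total in the
C*-algebra they generate, for every unitary representation, if and only if no
analytic subgroup is a proper covering of $\PSL$. Products of two resolvents
are always total. Finally, the resolvents of quadratic Hamiltonians are total
for one degree of freedom, but not for two or more.
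\end{abstract}

\section{Introduction}

Let $(\Xi,\sigma)$ be a real symplectic space of finite or infinite dimension.
Its resolvent algebra $\fR$, due to Buchholz and Grundling \cite{BuGr}, is
generated by the basic resolvents $(\phi(v)-ir)^{-1}$ of the fields $\phi(v)$,
where $v\in\Xi$ and $r\in\RR\setminus\{0\}$. For a particle on the line one has
$\phi(a,b)=aQ+bP$. All regular representations of $\fR$ are faithful
\cite{BuGr}, and we work in any one of them. There the Weyl operators
$W(v)=e^{-i\phi(v)}$ satisfy $W(u)W(v)=e^{-i\sigma(u,v)/2}W(u+v)$. We put
\be\label{laplace}
R_v:=(1+i\phi(v))^{-1}=\int_0^\infty\! ds\,e^{-s}\,W(sv)\,.
\ee
As $(\phi(v)-ir)^{-1}=(i/r)R_{v/r}$, these are the basic resolvents up to
factors.

\medskip
Buchholz and van Nuland \cite{BuNu} showed that the $R_v$ form a total set in
$\fR$. In other words, the errors
\be
E_N(T):=\inf\Big\{\big\|T-\sum_{j=1}^Nc_jR_{v_j}\big\|:\ c_j\in\CC,\
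v_j\in\Xi\Big\}
\ee
tend to $0$ for every $T\in\fR$. Their proof rests on Mazur's lemma, which
gives no bound on $E_N(T)$, and on the fact that commutators of fields are
scalars. In this note we find out how many resolvents are needed, and for
which commutation relations they suffice.

\medskip
For a finite complex measure $\mu$ on a finite dimensional subspace
$V\subset\Xi$ we write $W(\mu):=\int d\mu(v)\,W(v)$, and likewise $W(f)$ for
$f\in L^1(V)$. Let $\fP_d$ be the linear span of all products
$R_{v_1}\cdots R_{v_m}$ with $m\in\NN$, $v_1,\dots,v_m\in V$, and of all
smoothed Weyl operators $W(f)$ with $f\in\cS(V)$, where $V$ runs through the
subspaces of dimension at most $d$. The elements of
$\fP_d\setminus\fP_{d-1}$ are said to have \emph{level} $d$. Every polynomial
in the resolvents lies in some $\fP_d$.

\begin{theorem}\label{rate}
Let $T$ have level $d\geq2$. There are constants $0<c_T\leq C_T<\infty$ such
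that
\be
c_T\,N^{-\frac{d}{2d-2}}\ \leq\ E_N(T)\ \leq\ C_T\,N^{-\frac{d}{2d-2}}\,,
\qquad N\in\NN\,.
\ee
\end{theorem}

Thus the exact order is $1/N$ for $(Q-i)^{-1}(P-i)^{-1}$. It is
$N^{-n/(2n-1)}$ for every non-zero operator on $L^2(\RR^n)$ with a Schwartz
function as kernel, such as the projection onto the oscillator ground state.

\medskip
Next, let $G$ be a connected Lie group with Lie algebra $\fg$, and let $U$ be
a strongly continuous unitary representation, $U(\exp tX)=e^{-itA_X}$. We put
\be\label{laplaceG}
R_X:=(1+iA_X)^{-1}=\int_0^\infty\!dt\,e^{-t}\,U(\exp tX)\,,\qquad X\in\fg\,,
\ee
so that $R_X^*=R_{-X}$ and $R_0=1$. Let $\fR_U$ be the C*-algebra generated by
these resolvents. By an analytic subgroup we mean a connected Lie subgroup,
closed or not, with its own Lie group topology.

\begin{theorem}\label{lie}
For all $G$ and $U$, the products $R_XR_Y$, $X,Y\in\fg$, form a total set in
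$\fR_U$. Moreover, the following statements are equivalent.
\begin{itemize}
\item[(i)] The $R_X$, $X\in\fg$, form a total set in $\fR_U$ for every $U$.
\item[(ii)] They do so for the left regular representation.
\item[(iii)] Every analytic subgroup of $G$ with Lie algebra isomorphic to
$\sltwo$ has trivial center, i.e.\ it is isomorphic to $\PSL$.
\end{itemize}
\end{theorem}

The theorem of \cite{BuNu} corresponds to the Schr\"odinger representations of
the Heisenberg groups. Condition (iii) holds for all solvable and all compact
groups, and for the Euclidean and Galilei groups and their central extensions,
since no such subgroups occur there. It also holds for the Lorentz group
$\mathrm{PSL}(2,\CC)$, but it fails for $\mathrm{SL}(2,\CC)$. If (iii) fails,
the answer depends on the representation. We settle the case closest to the
original one.

\begin{theorem}\label{quad}
Let $A$ run through the selfadjoint polynomials of degree at most two in the
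position and momentum operators on $L^2(\RR^n)$. The resolvents $(1+iA)^{-1}$
are total in the C*-algebra they generate if and only if $n=1$.
\end{theorem}

The classical counterpart of \cite{BuNu} is due to van Nuland \cite{vN}.
Fulsche \cite{Fu} has recently shown that the classical and quantum resolvent
algebras correspond to each other in the sense of quantum harmonic analysis.
These results are qualitative. We know of no earlier rate in $\fR$ and of no
earlier density theorem for general Lie groups. Our upper bound uses
Matou\v{s}ek's discrepancy theorem \cite{Ma}; discrepancy methods have been
applied in a similar spirit to neural networks on bounded domains,
cf.\ \cite{Si}. The lower bound exploits that thin tubes around few lines fill
little of Fourier space, an idea used by Eldan and Shamir \cite{ElSh}. The
algebras $\fJ_\fh$ in Section 3 generalize the components of $\fR$ studied by
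Georgescu and Iftimovici \cite{GeIf}. Their ideal property is used in a
counting argument which extends the one in \cite{BuNu}.

\section{Proof of Theorem \ref{rate}}

We put $\beta:=\frac{d}{2d-2}=\frac12+\frac1{2(d-1)}$. The letter $C$ denotes
varying constants, which never depend on $N$. Each finite dimensional
$V\subset\Xi$ lies in a finite dimensional symplectic subspace. On it, $W$ is
a multiple of the Schr\"odinger representation by the Stone--von Neumann
theorem.

For the upper bound, established in steps (1) to (4), we fix coordinates on a
subspace $V$ with $1\leq\dim V\leq d$. Let $F$ be the intersection of a closed
orthant with the unit sphere of the $\ell^1$-norm. It lies in an affine space
of dimension at most $d-1$. For measures $\lambda$ on $F$ we put
\[
\Delta(\lambda):=\sup_{\xi\in V^*,\,t\in\RR}
\big|\lambda(\{v:\xi(v)\geq t\})\big|\,.
\]

\step{1} For any probability measure $\nu$ on $F$ and any $N\in\NN$ there is a
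probability measure $\nu'$, carried by at most $N$ points of $F$, with
\be\label{disc}
\Delta(\nu-\nu')\leq C N^{-\beta}\,,
\ee
where $C$ depends only on $d$. This is a standard consequence of
Matou\v{s}ek's theorem \cite{Ma}: any $m$ points in $\RR^{d-1}$ can be given
signs $\pm1$ whose sum over each half-space has modulus at most
$Cm^{1-\beta}$. (For $d=2$ one takes alternating signs. Repeated points are
admissible, since they can be cancelled in pairs.)

To derive \eqref{disc}, use the uniform law of large numbers for half-spaces
\cite{VaCh}. For large $j$ it provides $m=2^jN$ points whose empirical measure
is within $N^{-\beta}$ of $\nu$ with respect to $\Delta$. Give them signs as
above. Some half-space contains all of them, so by changing at most
$Cm^{1-\beta}$ signs we can make both sign classes equally large. Discarding
one class changes the empirical measure by at most $Cm^{-\beta}$. After $j$
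such halvings $N$ points remain, and the errors form a geometric series with
sum at most $CN^{-\beta}$.

\step{2} Let $\cS_+$ be the space of smooth functions on $[0,\infty)$ all of
whose derivatives decrease rapidly. For $h\in\cS_+$ put
$W_h(v):=\int_0^\infty ds\,h(s)W(sv)$. We claim that there are $C$ and an
integer $M\geq2$, independent of $h$ and $\lambda$, such that
\be\label{opbound}
\Big\|\int\! d\lambda(v)\,W_h(v)\Big\|\leq C\,p(h)\,\Delta(\lambda)\,,
\ee
where $p(h):=\sup_{s\geq0}\,(1+s)^M(|h(s)|+|h'(s)|)$.

Suppose first that $h$ vanishes outside $[l-1,l+1]$ for an integer $l\geq0$.
Let $g(x):=\int_0^\infty ds\,h(s)e^{-isx}$. Then $g\in C_0(\RR)$, and $g'$ is
the Fourier transform of the Lipschitz function $-is\,h(s)1_{s\geq0}$. The
Cauchy--Schwarz inequality and Plancherel's theorem give
$\|g'\|_1\leq C(1+l)\sup(|h|+|h'|)$. The operator in \eqref{opbound} has the
Weyl symbol
\[
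a(\xi)=\int\! d\lambda(v)\,g(\xi(v))
=\int\! dt\,g'(t)\,\lambda(\{v:\xi(v)\geq t\})\,,
\]
so $\|a\|_\infty\leq\|g'\|_1\Delta(\lambda)$. The Fourier transform of $a$ has
support in a ball of radius $C(1+l)$. Hence
$\|\partial^\alpha a\|_\infty\leq C_\alpha(1+l)^{|\alpha|}\|a\|_\infty$ by
Bernstein's inequality. The Calder\'on--Vaillancourt theorem \cite[Ch.~2]{Fo}
bounds the norm of an operator with Weyl symbol $a$ by
$C\max_{|\alpha|\leq M_0}\|\partial^\alpha a\|_\infty$, where $C$ and $M_0$
do not depend on $a$. So the norm in question is at most
$C(1+l)^{M_0+1}\sup(|h|+|h'|)\,\Delta(\lambda)$. For general $h$ we use a
smooth partition of unity by integer translates and sum over $l$. This gives
\eqref{opbound} with $M=M_0+3$.

\step{3} We now prove $E_N(T)\leq CN^{-\beta}$ for operators of the form
\be\label{polar}
T=\int_\Theta\! d\theta\;W_{h_\theta}(v(\theta))\,.
\ee
Here $\Theta$ is a compact simplex, $v:\Theta\to F$ and
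$(\theta,s)\mapsto h_\theta(s)$ are continuous, and the $h_\theta$ form a
bounded set in $\cS_+$.

We expand $h_\theta=\sum_{k\geq0}c_k(\theta)\ell_k$ in the orthonormal basis
of Laguerre functions $\ell_k(s)=e^{-s/2}L_k(s)$, cf.\ \cite{Sz}. They are
eigenfunctions of $-\partial_s\,s\,\partial_s+s/4$ with eigenvalues
$k+\frac12$. This operator maps $\cS_+$ continuously into itself and is
symmetric there. So $\sup_\theta|c_k(\theta)|$ decreases faster than any power
of $k$. On the other hand, $|\ell_k|\leq1$ and the relations
\[
s\,\ell_k=(2k+1)\ell_k-(k+1)\ell_{k+1}-k\,\ell_{k-1}\,,\qquad
\ell_k'=-\tfrac12\ell_k-\sum_{j<k}\ell_j
\]
imply $\|\ell_k\|_1\leq p(\ell_k)\leq C(k+1)^{M+1}$. Thus we have the norm
convergent series
\[
T=\sum_{k\geq0}\int\! d\nu_k(v)\,W_{\ell_k}(v)\,,
\]
where the $\nu_k$ are complex measures on $F$ whose total variations
$\|\nu_k\|$ decrease rapidly.

The operator $W_{\ell_k}(v)$ is a linear combination of the derivatives of
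order at most $k$ of the norm analytic function
$r\mapsto r^{-1}R_{v/r}=\int_0^\infty ds\,e^{-rs}W(sv)$ at $r=\frac12$. All
these derivatives are limits of difference quotients with the nodes
$\frac12+j\varepsilon$, $j=0,\dots,k$. Hence $E_{k+1}(W_{\ell_k}(v))=0$.

Let $N_k:=\lfloor N/(8(k+1)^3)\rfloor$. If $N_k\geq1$, we write $\nu_k$ as a
combination of four probability measures, with coefficients of modulus at most
$\|\nu_k\|$, and replace each of them by a measure on $N_k$ points as in
\eqref{disc}. If $N_k=0$, we drop the $k$th term. The resulting operator is a
norm limit of combinations of at most $\sum_k4(k+1)N_k\leq N$ resolvents. The
error in the $k$th term is at most
$C\|\nu_k\|\,p(\ell_k)(N_k+1)^{-\beta}$, by \eqref{opbound} in the first case
and trivially in the second. Therefore
\[
E_N(T)\leq CN^{-\beta}\sum_{k\geq0}\|\nu_k\|\,(k+1)^{M+1+3\beta}
\leq CN^{-\beta}\,.
\]

\step{4} Since $E_{N+N'}(T+T')\leq E_N(T)+E_{N'}(T')$ and $1=R_0$, it remains
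to write the non-scalar operators spanning $\fP_d$ as finite sums of operators
\eqref{polar}. For $W(f)$, $f\in\cS(V)$, one uses $\ell^1$-polar coordinates
in each orthant. For a product, \eqref{laplace} and the Weyl relations give
\be\label{product}
R_{v_1}\cdots R_{v_m}=\int_{\RR_+^m}\! dt\;e^{-|t|_1+iq(t)}\,W(\Lambda t)\,,
\qquad\Lambda t:=\sum_jt_jv_j\,,
\ee
with a real quadratic form $q$. We take $V:=\Lambda\RR^m$. Up to null sets,
the preimages of the orthants of $V$ divide $\RR_+^m$ into polyhedral cones.
We subdivide these into finitely many simplicial cones.

Let $e_1,\dots,e_m$ generate one of them. After scaling and renumbering,
$\Lambda e_1,\dots,\Lambda e_b$ lie in a common set $F$, where $b\geq1$, and
$\Lambda e_j=0$ for $j>b$. We substitute
\[
t=s\sum_{j\leq b}\theta_je_j+\sum_{j>b}u_je_j\,,\qquad
s,\theta_j,u_j\geq0\,,\quad\sum_{j\leq b}\theta_j=1\,.
\]
The contribution of the cone then takes the form \eqref{polar}, with
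\[
v(\theta)=\sum_{j\leq b}\theta_j\Lambda e_j\in F\,,\qquad
h_\theta(s)=\mathrm{const}\cdot s^{b-1}\int\! du\;e^{-|t|_1+iq(t)}\,.
\]
Here $|t|_1$ is linear in $(s,u)$ and bounded below by a fixed positive
multiple of $s+|u|_1$. So the $h_\theta$ are bounded in $\cS_+$, and the upper
bound is proved.

\step{5} The lower bound rests on the following inequality. Given $V$, choose
a unit vector $\Omega$ such that $\gamma(v):=\langle\Omega,W(v)\Omega\rangle$
is a Gaussian on $V$. Let $\psi\in C_c^\infty(V)$ and write
$\psi(v)=\int d\xi\,\check\psi(\xi)e^{i\xi(v)}$. Then, for every finite
complex measure $\mu$ on any finite dimensional subspace $Y\supset V$,
\be\label{dual}
\Big|\int_V\! d\mu\;\psi\,\gamma\,\Big|\leq\|\check\psi\|_1\,\|W(\mu)\|\,.
\ee
Indeed, for each $\xi\in Y^*$, conjugation with a suitable Weyl operator
multiplies all $W(v)$, $v\in Y$, by $e^{i\xi(v)}$. So
$|\int_Yd\mu\,e^{i\xi}\gamma|\leq\|W(\mu)\|$. We average over the $\xi$ with a
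given restriction to $V$, using Gaussian weights of increasing width. By
dominated convergence, the same bound holds for the integral over $V$.
Integration with $\check\psi$ gives \eqref{dual}. In particular $W(\mu)$
determines $\mu$, so the examples following Theorem~\ref{rate} do have the
levels $2$ and $2n$.

\step{6} Let $T$ have level $d$. We use \eqref{product} and collect the terms
belonging to the same subspace. This gives a finite sum
$T=\sum_{V'}W(f_{V'})$ over distinct subspaces, with $\dim V'\leq d$ and
$f_{V'}\in L^1(V')$. As $T\notin\fP_{d-1}$, one of them, $V$, has dimension
$d$ and $f_V\neq0$. The other subspaces meet $V$ in closed null sets. So there
is some $\psi_0\in C_c^\infty(V)$ which vanishes at $0$ and on these
intersections and satisfies $\int_Vf_V\psi_0\gamma=1$.

Now let $S=\sum_{j=1}^Nc_jR_{v_j}$ be arbitrary, and let $Z$ be the union of
those lines $\RR v_j$ which lie in $V$. For $0<\delta\leq1$, mollification at
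scale $\delta$ yields a smooth function $0\leq\chi\leq1$ on $V$ which vanishes
on $Z$, equals $1$ at distance more than $3\delta$ from $Z$, and obeys
$|\partial^\alpha\chi|\leq C_\alpha\delta^{-|\alpha|}$. The part of the
support of $\psi_0$ where $\chi\neq1$ has volume at most $CN\delta^{d-1}$. We
put $\psi:=\psi_0\chi$ and $\delta:=\eta N^{-1/(d-1)}$. Since $f_V$ is
integrable, we can fix $0<\eta\leq1$, independently of $N$ and $S$, such that
$|\int_Vf_V\psi\gamma|\geq\frac12$. Moreover,
\begin{align*}
\|\check\psi\|_1&\leq\|(1+\delta|\xi|)^{-d}\|_2\,
\|(1+\delta|\xi|)^{d}\check\psi\|_2\\
&\leq C\delta^{-d/2}\sum_{|\alpha|\leq d}\delta^{|\alpha|}
\|\partial^\alpha\psi\|_2\leq C\delta^{-d/2}\leq CN^{\beta}\,.
\end{align*}
We apply \eqref{dual} to the measure representing $T-S$. Neither $S$ nor the
terms with $V'\neq V$ contribute to the left hand side. Thus
$\frac12\leq CN^\beta\|T-S\|$, which completes the proof. \qed

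\section{Proof of Theorem \ref{lie}}

Let $\fL_U$ be the closed span of the $R_X$. For a subalgebra
$\fh\subset\fg$ with analytic subgroup $H$, let $\fM_\fh$ be the norm closure
of the operators $U(\mu)=\int d\mu(h)\,U(h)$, where $\mu$ is a finite complex
measure on $H$. It is a C*-algebra containing $R_X$ for $X\in\fh$. The closure
$\fJ_\fh$ of $U(L^1(H))$ is a two-sided ideal in it. For $\fh=0$ both algebras
are $\CC R_0$, so we may assume $\fh\neq0$.

We will use the following fact. Let $\Psi:\RR^m\to H$ be real analytic and a
submersion at some point. Then the push-forward of measures satisfies
\be\label{push}
\Psi_*L^1(\RR^m)=\{f\in L^1(H):f=0\text{ outside }\Psi(\RR^m)\}\,.
\ee
For, by analyticity, the critical points form a null set. Near all other
points $\Psi$ is a coordinate projection, which proves the inclusion
$\subset$. Together with Sard's theorem it also shows that the image $\rho'$
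of a strictly positive integrable density $\rho$ is positive almost everywhere
on $\Psi(\RR^m)$. So any $f$ on the right is the image of
$\rho\cdot(f/\rho')\circ\Psi$.

\step{1} If $X_1,\dots,X_m$ generate the Lie algebra $\fh$, then
\be\label{ideal}
T:=R_{X_1}\cdots R_{X_m}\in\fJ_\fh\,.
\ee
To see this, we use the argument behind Chow's theorem. Let $g$ run through
the finite products of elements $\exp tX_i$. The span of the vectors
$\mathrm{Ad}(g)X_j$ contains the $X_j$ and is stable under all
$\mathrm{ad}\,X_i$, so it equals $\fh$. Choose a basis
$\mathrm{Ad}(g_l)X_{j_l}$ among them. Then
$(s_l)\mapsto\prod_lg_l\exp(s_lX_{j_l})g_l^{-1}$ is a local diffeomorphism
at~$0$.

By \eqref{laplaceG} we have $(T^*T)^k=U(\Psi_*\rho)$ with
$\rho\in L^1(\RR^{2mk})$. Here $\Psi$ is a product of factors
$\exp(\pm t_lX_{i_l})$, whose indices run $2k$ times through $1,\dots,m$. For
large $k$, the preceding local diffeomorphism is obtained from $\Psi$, up to
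signs of the variables, by fixing some of the $t_l$. So \eqref{push} gives
$(T^*T)^k\in\fJ_\fh$. Now \eqref{ideal} follows from the C*-identity in
$\fM_\fh/\fJ_\fh$.

\step{2} Next we show that
\be\label{inspan}
U(f)\in\fL_U\quad\text{if $f\in L^1(H)$ vanishes outside }\exp\fh\,.
\ee
Let $\omega$ be a bounded linear functional on $\fM_\fh$ which vanishes on all
$R_X$, $X\in\fh$. By the Hahn--Banach theorem it suffices to prove
$\omega(U(f))=0$. We write $\omega=\langle\eta,\pi(\cdot)\xi\rangle$ with a
representation $\pi$. Decomposing $\xi$ with respect to the closed span of the
ranges of $\pi(\fJ_\fh)$ and its orthogonal complement, we get
$\omega=\omega_1+\omega_2$, where $\omega_2$ vanishes on $\fJ_\fh$. For
$J\in\fJ_\fh$ the map $h\mapsto U(h)J$ is norm continuous. Hence
$\varphi(h):=\omega_1(U(h))$ is bounded and continuous on $H$, and
\be\label{regular}
\omega_1(U(\mu))=\int\! d\mu\;\varphi
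\ee
for all $\mu$. In particular, $X\mapsto\omega_2(R_X)=-\omega_1(R_X)$ is
continuous on $\fh$.

Suppose this function is not zero. After multiplying $\omega$ by a constant,
we have $\operatorname{Re}\omega_2(R_X)\geq1$ on a non-empty open set. Let
$d=\dim\fh$. Choose $X_1,X_2,\dots$ in this set such that any $d$ of them are
linearly independent, and put $S_N:=N^{-1}\sum_{j\leq N}R_{X_j}$. In the
expansion of $(S_N^*S_N)^d$, the terms with pairwise distinct indices lie in
$\fJ_\fh$ by \eqref{ideal}. There are at most $2d^2N^{2d-1}$ other terms, each
of norm at most $N^{-2d}$. So the norm of $S_N$ in $\fM_\fh/\fJ_\fh$ is at
most $(2d^2/N)^{1/(2d)}$. For large $N$ this contradicts
$\operatorname{Re}\omega_2(S_N)\geq1$.

Thus $\int_0^\infty dt\,e^{-t}\varphi(\exp tX)=0$ for all $X\in\fh$. Scaling
$X$ and using the injectivity of the Laplace transform, we find that
$\varphi$ vanishes on $\exp\fh$. So $\omega(U(f))=\int f\varphi=0$, proving
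\eqref{inspan}.

\step{3} By a theorem of Moskowitz, Sacksteder and W\"ustner, cf.\ \cite{Wu},
every element of a connected real Lie group is a product of two exponentials.
We apply \eqref{push} to $\exp$ and to the surjection
$(X,Y)\mapsto\exp X\exp Y$. Since product functions are total in
$L^1(\fh\times\fh)$, the convolutions $f*f'$ of functions as in
\eqref{inspan} are total in $L^1(H)$. Hence
\be\label{two}
\fJ_\fh\subset\overline{\operatorname{span}}\,\{R_XR_Y:X,Y\in\fg\}
\subset\fR_U\,.
\ee
By \eqref{ideal}, every product of resolvents lies in some $\fJ_\fh$. This
proves the first assertion of the theorem.

\step{4} Turning to (iii) $\Rightarrow$ (i), we call a connected Lie group
\emph{almost exponential} if the complement of its exponential image is a null
set. In view of \eqref{ideal} and \eqref{inspan}, it suffices to show that
(iii) makes every analytic subgroup $H$ almost exponential.

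We first check, by induction on the dimension, that a connected Lie group $H$
is almost exponential if one of its Levi subgroups is. This includes solvable
groups, whose Levi subgroup is trivial. (For density of the exponential image,
such a reduction goes back to Hofmann and Mukherjea \cite{HoMu}.) If $H$ is
not semisimple, it has a closed connected abelian normal subgroup
$K=\exp\fk$ of positive dimension. The Levi subgroup of $H$ covers one of
$H/K$, so $H/K$ is almost exponential by the induction hypothesis. For
$X\in\fh$ and $Y\in\fk$, the formula for the differential of $\exp$ gives
\[
\exp(X+Y)=\exp X\,\exp(D_XY)\,,\qquad
D_X:=\int_0^1\! du\;e^{-u\,\mathrm{ad}X}\big|_\fk\,.
\]
The function $\det D_X$ is analytic on $\fh/\fk$ and equals $1$ at $0$. So its
zeros form a null set, and so does their exponential image in $H/K$. If
$\det D_X\neq0$, the whole coset $(\exp X)K$ lies in $\exp\fh$. Thus almost
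all cosets do, as required.

A Levi subgroup is a product of commuting analytic subgroups $L$ with simple
Lie algebras. They inherit (iii), and we show that $\exp$ maps onto each of
them. For compact Lie algebras this is classical. In the non-compact case we
use the structure theory in \cite[Ch.~VI]{Kn}. The restricted roots form an
irreducible root system. For each restricted root $\alpha$ there is a
subalgebra $\sltwo$ whose element $\mathrm{diag}(1,-1)$ acts on the root space
of $\alpha'$ by the integer $2(\alpha',\alpha)/(\alpha,\alpha)$. By (iii) this
action integrates to $\PSL$, so these integers are even. Take $\alpha$ of
maximal length. For $\alpha'\neq\pm\alpha$ the integer has modulus less than
$2$, so it vanishes. By irreducibility, $\pm\alpha$ are the only restricted
roots. According to the classification in real rank one, the only simple Lie
algebras with this property are $\mathfrak{so}(1,n)$, $n\geq2$.

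Hence $L$ covers the adjoint group $\SO_0(1,n)$. By (iii), the analytic
subgroup belonging to $\mathfrak{so}(1,2)$ is mapped isomorphically onto
$\SO_0(1,2)$. So the loop of rotations in a plane lifts to a closed loop. As
it generates the fundamental group, $L=\SO_0(1,n)$. For this group $\exp$ is
known to be onto. Indeed, each element fixes a point of hyperbolic space or of
its boundary. It is therefore conjugate to an element of $\SO(n)$ or to an
orientation preserving similarity of $\RR^{n-1}$. Such a similarity is a
rotation-dilation about a fixed point or a screw motion. All of these maps lie
on one-parameter groups. This proves (i).

\step{5} Clearly (i) implies (ii). Suppose now that (iii) fails, so that some
$H$ with $\fh\cong\sltwo$ has a central element $z\neq1$. Let $\fh_+$ be the
open set of matrices in $\fh$ with real non-zero eigenvalues. There $\exp$ is
a local diffeomorphism, so $O:=z\exp\fh_+$ is open in $H$. It does not meet
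$\exp\fh$. For if $\exp Y=z\exp X$ with $X\in\fh_+$, the matrix exponentials
satisfy $e^Y=\pm e^X$. This forces $Y=X$, whence $z=1$. If
$X\in\fg\setminus\fh$, the set $\{t:\exp tX\in H\}$ is a proper Borel subgroup
of $\RR$, hence a null set. So for every $X\in\fg$ one has $\exp tX\notin O$
for almost all $t$.

Choose $h_0\in O$ and a small compact neighborhood $B$ of $1$ in $H$ with
$h_0BB^{-1}\subset O$. Let $B_\varepsilon$ be the exponential image of the
closed $\varepsilon$-ball in a linear complement $\mathfrak m$ of $\fh$ in
$\fg$. The map $H\times\mathfrak m\ni(h,Y)\mapsto h\exp Y$ is a diffeomorphism
near $(1,0)$, and it commutes with left translations by $H$. For small
$\varepsilon$, the left Haar measures therefore satisfy
$|B'B_\varepsilon|_G=c_\varepsilon|B'|_H$ for all Borel sets $B'\subset B$,
with $c_\varepsilon>0$.

Let $U$ be the left regular representation and let $\xi_\varepsilon$ be the
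indicator function of $BB_\varepsilon$, normalized in $L^2(G)$. The
functionals
$\omega_\varepsilon:=\langle U(h_0)\xi_\varepsilon,\,\cdot\;\xi_\varepsilon\rangle$
have norm at most $1$. If $g\in G$ is outside the compact set $h_0BB^{-1}$,
then $\omega_\varepsilon(U(g))=0$ for small $\varepsilon$. By
\eqref{laplaceG} and dominated convergence, $\omega_\varepsilon\to0$ pointwise
on $\fL_U$ as $\varepsilon\to0$. On the other hand,
\[
\omega_\varepsilon(U(h))\geq
\frac{|(h_0^{-1}hB\cap B)B_\varepsilon|_G}{|BB_\varepsilon|_G}
=\frac{|h_0^{-1}hB\cap B|_H}{|B|_H}\geq\frac12
\]
for $h$ in a fixed neighborhood of $h_0$ in $H$. For a probability density $f$
on that neighborhood we get $\omega_\varepsilon(U(f))\geq\frac12$. So
$U(f)\notin\fL_U$, whereas $U(f)\in\fR_U$ by \eqref{two}. Thus (ii) fails.
\qed

\section{Proof of Theorem \ref{quad}}

The operators $A$ are the generators of the extended metaplectic
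representation $U$, cf.\ \cite[Ch.~4]{Fo}. The underlying Lie algebra $\fg$ is
the semidirect sum of the symplectic and the Heisenberg algebra.

\step{1} Let $n=1$. By \eqref{ideal} we must show $\fJ_\fh\subset\fL_U$ for
all $\fh\subset\fg$. For solvable $\fh$ this was done in steps (2) and (4) of
Section 3. Any other $\fh$ projects onto $\sltwo$. It is then spanned by its
elements $X$ with positive definite quadratic part, and for these $A_X$ is
bounded below.

Let $\omega$ and $\varphi$ be as in step (2) of Section 3, so that $\varphi$
vanishes near $1$. By \eqref{regular}, the Fourier transform of
$t\mapsto\varphi(h\exp tX)$ has support in a half-line for each such $X$ and
each $h\in H$. Up to a factor $e^{ict}$, this function is thus the boundary
value of a bounded holomorphic function on a half-plane. If it vanishes on an
interval, it vanishes identically. So the interior of the zero set of
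$\varphi$ is stable under right multiplication by the groups $\exp\RR X$,
which generate $H$. As in the Reeh--Schlieder theorem, we conclude that
$\varphi=0$. Hence $\omega$ vanishes on $\fJ_\fh$, as required.

\step{2} For $n\geq2$ we identify the plane of the first two position
coordinates with $\CC$. The group $\mathrm{GL}^+(2,\RR)$ acts on $L^2(\CC)$ by
$(S(m)\psi)(x)=(\det m)^{-1/2}\psi(m^{-1}x)$, with quadratic generators. We
construct a trace class operator $\tau$ such that $\Tr\tau S(m)$ is not
identically zero, but vanishes whenever $m$ has no negative eigenvalue.

Let $\kappa(\zeta):=e^{-(\log\zeta)^2}$ on $\CC\setminus(-\infty,0]$, with the
principal logarithm, and let $0\leq\rho\in C_c^\infty(0,\infty)$ be non-zero.
We define $\tau$ by the kernel
\[
\tau(y,x):=\rho(|x|)\,(\bar x/x)^{6}\,\big(\operatorname{Im}(y/x)\big)^{5}\,
\kappa(y/x)\,,
\]
put equal to $0$ on the cut. Its derivatives up to order four are continuous
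and decrease rapidly. So, if $H_0$ is the oscillator Hamiltonian, both
$H_0^2\tau$ and $H_0^{-2}$ are Hilbert--Schmidt operators, and $\tau$ is of
trace class. Write $mx=ax+b\bar x$ with $|b|<|a|$, and substitute
$w=\bar x/x$. Then $\Tr\tau S(m^{-1})=(\det m)^{1/2}\int d^2x\,\tau(mx,x)$
becomes a non-zero multiple of
\[
\oint_{|w|=1}\! dw\,\Big(w\operatorname{Im}a+\frac{bw^2-\bar b}{2i}\Big)^{5}
\kappa(a+bw)\,.
\]
If $m$ has no negative eigenvalue, the circle of values $a+bw=mx/x$ misses the
cut, and so does the disc it bounds. Then the integral vanishes by Cauchy's
theorem. For $a=-e^{1/4}$ and small $b>0$ we contract both semicircles onto
$[-1,1]$. We obtain a non-zero multiple of the integral of $(1-w^2)^5$ times
the jump of $\kappa$ at $a+bw$. The jump at $-s$ is
$-2i\,e^{\pi^2-(\log s)^2}\sin(2\pi\log s)$, so this integral is not zero.

\step{3} Let $\tau'$ be the tensor product of $\tau$ with a density matrix for
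the remaining degrees of freedom. Choose $f\in C_c(\mathrm{GL}^+(2,\RR))$ such
that $T:=S(f)\otimes1$ satisfies $\Tr\tau'T\neq0$. By \eqref{two}, applied to
$S\otimes1$, we have $T\in\fR_U$. The dilations $D_s:=S(e^s1)\otimes1$ commute
with $T$. So the uniformly bounded functionals
$\omega_s:=\Tr(\tau'D_s\cdot D_s^{-1})$ take a fixed non-zero value on $T$. We
will show that, for each $A$,
\be\label{limit}
\lim_{s\to\infty}\omega_s(e^{-itA})=0\quad\text{for almost all }t\,.
\ee
Then $\omega_s\to0$ pointwise on $\fL_U$ by \eqref{laplaceG}, whence
$T\notin\fL_U$.

Let $\Gamma_n\subset\mathrm{SL}(2n+1,\RR)$ be the affine symplectic group.
Each $g\in\Gamma_n$ is implemented by a unitary $U_g$, unique up to a phase.
The continuous function $\Phi(g):=|\Tr\tau'U_g|$ vanishes at infinity. By
approximation in trace norm, it suffices to check this for matrix elements
between coherent states. Their squared modulus is proportional to the overlap
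of a Gaussian Wigner function with the $g$-transform of another one, which
tends to $0$ as $g\to\infty$.

The operator $D_s$ implements a diagonal matrix $\delta_s$ with entries
$e^s,e^{-s},1$. So, as $s\to\infty$, the matrix $\delta_sg\delta_s^{-1}$
either tends to infinity or converges. It converges precisely for $g$ in a
closed subgroup $\Gamma'$ of block triangular matrices. The limit is a
continuous homomorphism of $\Gamma'$ into the block diagonal subgroup
$\mathrm{GL}(2,\RR)\times\Gamma_{n-2}$.

Let $g_t$ be the one-parameter group implemented by $e^{-itA}$, so that
$|\omega_s(e^{-itA})|=\Phi(\delta_sg_t\delta_s^{-1})$. If it is not contained
in $\Gamma'$, then $g_t\in\Gamma'$ only for a discrete set of $t$, and
\eqref{limit} follows. Otherwise $\delta_sg_t\delta_s^{-1}$ converges to a
one-parameter group $(e^{tY},g_t')$, and
$\Phi(e^{tY},g_t')\leq|\Tr\tau S(e^{tY})|$. The matrix $e^{tY}$ has a negative
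eigenvalue only for a discrete set of $t$. So \eqref{limit} holds in this case
too. \qed

\section{Concluding remarks}

The lower bound in Theorem \ref{rate} used only that the approximants are
integrals of Weyl operators over $N$ lines. It therefore persists for sums of
$N$ operators $g_j(\phi(v_j))$ with arbitrary $g_j\in C_0(\RR)$. So admitting
complex spectral parameters, or any such functions of the fields, does not
improve the order. The theorem concerns the number of terms; the size of the
coefficients is not controlled.

\medskip
Theorem \ref{lie} also decides whether states are fixed by the expectation
values of single resolvents. They are if (iii) holds. This applies, for
instance, to the algebra generated by the resolvents of all operators
$aP+p(Q)$ with real polynomials $p$, since those of bounded degree are the
generators of a nilpotent group. If $\fL_U\neq\fR_U$, some non-zero hermitian
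functional vanishes on $\fL_U$, which contains $1$. Its Jordan decomposition
yields two different states which agree on all resolvents. Products of two
resolvents always separate them.

\medskip
Two questions are left open. We have not determined rates of approximation
beyond the canonical commutation relations. Nor have we classified, for the
groups violating (iii), all representations in which the resolvents are
nevertheless total.

\end{document}
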